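\documentclass[12pt,a4paper,oneside]{book}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Prob}{Prob}

\title{The Minimal Firewall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}

The firewall paradox shows that the horizon of an old black hole cannot be in the vacuum state. We determine how far from the vacuum it has to be. For bosonic Hawking modes with arbitrary graybody factors, and allowing every quantum state, we find the exact minimum of the number of quanta met by an infalling observer, as a function of the rate at which the radiation is purified.

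If $N$ is the Planck occupation of a mode, the entropy of the radiation keeps growing as long as each Hawking pair carries at most $2N/3$ infalling quanta. The constant $2/3$ is optimal for every graybody factor. If the graybody factors are small, Hawking's spectrum and the Page curve force the cross-horizon correlator to vanish, and the minimum becomes $3N+2N^2$ per pair. Finally, a black hole that is maximally entangled with its early radiation, and whose number of states decreases, shows at least the minimal number of quanta with high probability, up to a square-root correction. An explicit isometric emission process attains this number.

\chapter*{Abbreviations}

\begin{itemize}
\item[$A$] Early radiation
\item[$b,c$] Outgoing mode near the horizon, and its interior partner
\item[$B,E$] Transmitted and reflected parts of $b$
\item[$S$] Von Neumann entropy, with $S(X|Y)=S(XY)-S(Y)$
\item[$D$] Relative entropy
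\item[$g$] Entropy of a thermal mode, $g(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu$
\end{itemize}

Logarithms are natural. We often use $g'(\nu)=\ln(1+1/\nu)$ and its consequence $4\nu(\nu+1)\sinh^2(g'(\nu)/2)=1$.

\tableofcontents
\mainmatter

\chapter{Introduction to the Minimal Firewall}

A paradox tells us that an accepted principle must fail. It seldom tells us by how much, although this is what one needs to know in order to judge a proposed resolution.

The firewall paradox is due to Ahmed Almheiri, Donald Marolf, Joseph Polchinski and James Sully (AMPS) \cite{AMPS}. It builds on a theorem of Samir Mathur \cite{Mathur} and has a precursor in \cite{Braunstein}. We start from the form it takes in the thesis of Furkan Semih D\"undar \cite{Dundar}. An old black hole purifies its early radiation $A$ by emitting a mode $B$, so $S(AB)<S(A)$. A smooth horizon puts the same mode in a pure entangled state with its interior partner. Strong subadditivity does not allow both.

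This argument excludes one state of the horizon, the exact vacuum. Its quantitative versions \cite{Mathur,Alvi} replace the Hawking pair by a Bell pair and omit the potential barrier around the black hole. We keep the actual oscillators, their thermal spectrum and the barrier, and we ask for the least number of quanta that an infalling observer can meet. The answer has four parts.

\begin{enumerate}
\item The least mean number is the value $W$ of an explicit convex minimization, with two real variables for each type of mode (Theorem~\ref{thm:exact}).
\item The hypothesis of an exact vacuum in the paradox can be weakened to ``at most $2N/3$ quanta per pair,'' where $N$ is the Planck occupation. No larger constant will do (Theorem~\ref{thm:twothirds}).
\item A nearly opaque barrier does not make the firewall faint. On the Page curve it forces $3N+2N^2$ quanta per pair, however few quanta escape (Theorem~\ref{thm:opaque}).
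\item The same function $W$ is the sharp threshold for the number counted in a single run, when one assumes only maximal entanglement, a decreasing number of black hole states and Hawking's spectrum (Theorem~\ref{thm:count}).
\end{enumerate}

To our knowledge these statements are new. The first is assembled from known entropy inequalities, and the other three need further arguments.

Chapter~\ref{ch:basics} fixes the setting. The theorems are proved in Chapter~\ref{ch:main}, with the longer calculations placed in appendices. Chapter~\ref{ch:approaches} compares them with earlier work, and Chapter~\ref{ch:conclusion} concludes.

\chapter{Basics}\label{ch:basics}

We consider free bosonic fields around a static black hole of temperature $T_H$, in the usual wave packet description \cite{Hawking}. The packets are taken narrow enough in frequency for the relations below to hold packet by packet, and $T_H$ is held fixed while they are emitted. As in \cite{AMPS}, the early radiation, the outgoing modes and their partners are distinct tensor factors. Our theorems are exact statements about this description.

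\section{Hawking Pairs}

Let $b$ annihilate an outgoing packet of frequency $\omega$ near the horizon, and let $c$ annihilate its partner. Put
\begin{equation}
\theta=\omega/T_H,\qquad N=\frac1{e^\theta-1}=\sinh^2r ,
\end{equation}
so that $g'(N)=\theta$. Following William Unruh \cite{Unruh}, the infalling vacuum is annihilated by
\begin{equation}\label{eq:unruh}
a_1=b\cosh r-c^\dagger\sinh r,\qquad a_2=c\cosh r-b^\dagger\sinh r .
\end{equation}
The number of infalling quanta in the pair is $\hat n=a_1^\dagger a_1+a_2^\dagger a_2$.

The \emph{moments} of a state of the pair are
\[
u=(x,y,z)=\big(\av{b^\dagger b},\ \av{c^\dagger c},\ \mathrm{Re}\av{bc}\big).
\]
By the Cauchy--Schwarz inequality they lie in the set
\[
\DD=\{x,y\ge0,\quad z^2\le x(y+1),\quad z^2\le y(x+1)\}.
\]
By \eqref{eq:unruh}, the mean of $\hat n$ is
\begin{equation}\label{eq:n}
n(u)=(2N+1)(x+y+1)-4\sqrt{N(N+1)}\,z-1 .
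\end{equation}
Since $2|z|\le x+y+1$, we have $n+1\ge e^{-2r}(x+y+1)$. The sublevel sets of $n$ in $\DD$ are therefore compact.

\section{Graybody Factors}

Let $\Gamma\in(0,1]$ be the graybody factor and let $\eta=1-\Gamma$. The barrier mixes $b$ with a mode $v$ that comes in from infinity in its vacuum:
\begin{equation}
B=\sqrt\Gamma\,b+\sqrt\eta\,v,\qquad E=\sqrt\eta\,b-\sqrt\Gamma\,v .
\end{equation}
The mode $B$ escapes and $E$ falls back. We write $U$ for the isometry $b\to BE$, and $\Phi$ for the channel $bc\to Ec$ obtained by discarding $B$. It takes the moments $u$ to
\[
u'=(\eta x,\ y,\ \sqrt\eta\,z).
\]
The mean number of escaping quanta is $\Gamma x$, so \emph{Hawking's spectrum} means $x=N$.

\section{Gaussian States}

For $u\in\DD$ define
\begin{equation}\label{eq:nu}
K=\sqrt{(x+y+1)^2-4z^2},\qquad \nu_{1,2}=\tfrac12\big(K-1\pm(x-y)\big),
\end{equation}
and define $t$ by $K\sinh2t=2z$. Direct calculation gives $\nu_1,\nu_2\ge0$ and
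\begin{gather}
\nu_1(\nu_2+1)=x(y+1)-z^2,\qquad \nu_2(\nu_1+1)=y(x+1)-z^2,\label{eq:prod}\\
x=\nu_1+K\sinh^2t,\quad y=\nu_2+K\sinh^2t,\quad n=K\cosh2(r-t)-1.\label{eq:xyn}
\end{gather}
Let $d_1,d_2$ be the operators \eqref{eq:unruh} with $t$ in place of $r$. Let $\gamma(u)$ be the state in which they are independent and thermal, with occupations $\nu_1,\nu_2$. It has moments $u$. Thus $\DD$ is exactly the set of moments of states, and it is convex.

We have $\Phi\gamma(u)=\gamma(u')$, since both sides are centered Gaussian states with the same second moments. The interior of $\DD$ is given by $\nu_1,\nu_2>0$. If $u$ is interior and $\eta>0$, then $u'$ is interior by \eqref{eq:prod}.

The entropy of $\gamma(u)$ and its decrease under $\Phi$ are the explicit functions
\begin{equation}\label{eq:f}
s(u)=g(\nu_1)+g(\nu_2),\qquad f(u)=s(u)-s(u').
\end{equation}
The following lemma is a form of the Gaussian extremality of conditional entropy, for which see Jens Eisert and Michael Wolf \cite{EisertWolf}.

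\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item[(i)] Every state $\rho$ with moments $u$ obeys $S(B|Ec)\le f(u)$, with equality for $\gamma(u)$.
\item[(ii)] The function $f$ is concave. Moreover $f(u)\le g(x)-g(\eta x)$, with equality if $z=0$.
\item[(iii)] For interior $u$, the mean of $-\ln\gamma(u)$ in an arbitrary state is an affine function of the moments of that state. This function is the tangent plane of $s$ at $u$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:log}
-\ln\gamma(u)=\sum_{i=1}^2\big[g'(\nu_i)\,d_i^\dagger d_i+\ln(1+\nu_i)\big],
\end{equation}
and each $d_i^\dagger d_i$ is a real combination of $1$, $b^\dagger b$, $c^\dagger c$ and $bc+b^\dagger c^\dagger$. Hence $D(\rho\|\gamma(u))=s(u)-S(\rho)$. This remains true when some $\nu_i=0$, because $d_i$ is then in its vacuum in $\rho$ as well. Similarly $D(\Phi\rho\|\Phi\gamma(u))=s(u')-S(\Phi\rho)$. Relative entropy does not increase under a channel \cite{Lindblad}, and $S(B|Ec)=S(\rho)-S(\Phi\rho)$. This proves (i).

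Concavity of $f$ follows by applying (i) to a mixture of Gaussian states, since conditional entropy is concave. Let $I(u)=g(x)+g(y)-s(u)$ be the mutual information of $\gamma(u)$. Then
\begin{equation}\label{eq:fI}
f(u)=g(x)-g(\eta x)-\big[I(u)-I(u')\big].
\end{equation}
The bracket is nonnegative, and it vanishes for $z=0$. This proves (ii).

The function in (iii) is affine by \eqref{eq:log}. It lies above $s$ by positivity of relative entropy, and it touches $s$ at $u$, where $s$ is differentiable.
\end{proof}

\chapter{The Minimal Firewall}\label{ch:main}

Fix a finite list of mode types $j=1,\dots,J$, with data $(N_j,\Gamma_j)$ and functions $n_j,f_j$ given by \eqref{eq:n} and \eqref{eq:f}. A type is a choice of species, frequency and partial wave. The black hole emits one packet of each type in each of $m$ time intervals. We write $\NN$ for the sum of the $mJ$ operators $\hat n$, and $u_j$ for the moments of type $j$ averaged over the $m$ intervals. The letters $b,c,B,E$ also stand for the whole collections of modes.

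\section{The Exact Bound}

Three amounts of entropy per time interval will appear:
\begin{gather*}
\sigma_H=\sum_jg(\Gamma_jN_j),\qquad \sigma_P=\sum_j\theta_j\Gamma_jN_j,\\
\sigma_{\max}=\sum_j\big[g(N_j)-g(\eta_jN_j)\big].
\end{gather*}
In Hawking's calculation the entropy of the radiation rises by $\sigma_H$. By the first law the Bekenstein--Hawking entropy falls by $\sigma_P$, and so does the entropy of the radiation on the descending part of Don Page's curve \cite{Page1,Page2}. Strict concavity of $g$ gives $\sigma_P<\sigma_{\max}$.

For $\sigma\le\sigma_{\max}$ define
\begin{equation}\label{eq:W}
W(\sigma)=\min\Big\{\sum_jn_j(u_j)\ :\ u_j=(N_j,y_j,z_j)\in\DD,\ \ \sum_jf_j(u_j)\ge\sigma\Big\}.
\end{equation}
The choice $y_j=z_j=0$ is admissible by Lemma~\ref{lem:gauss}. The minimum therefore exists, and
\begin{equation}\label{eq:Wupper}
W(\sigma)\le\sum_j(3N_j+2N_j^2).
\end{equation}
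The function $W$ is convex and nondecreasing. It vanishes exactly for $\sigma\le-\sigma_H$, because $n=0$ only in the vacuum, where $f=-g(\Gamma N)$.

\begin{thm}\label{thm:exact}
Every state of $A$ and the $mJ$ pairs in which $S(A)$ and $\av\NN$ are finite satisfies
\begin{equation}\label{eq:exact}
S(A)-S(AB)\le m\sum_jf_j(u_j).
\end{equation}
Equality is attained for every choice of the $u_j$. Consequently, among the states with Hawking's spectrum and $S(A)-S(AB)\ge m\sigma$, the least value of $\av\NN$ is $mW(\sigma)$. There are no such states if $\sigma>\sigma_{\max}$.
\end{thm}

\begin{proof}
Strong subadditivity \cite{LiebRuskai}, in the form $S(A)+S(Ec)\le S(AB)+S(BEc)$, gives $S(A)-S(AB)\le S(B|Ec)$. By the chain rule and strong subadditivity again, $S(B|Ec)$ is at most the sum of the same quantity over the individual pairs. We bound each term by Lemma~\ref{lem:gauss}(i) and use concavity of $f_j$ to average over time. This gives \eqref{eq:exact}.

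For equality, let $A$ purify the product state $\bigotimes_j\gamma(u_j)^{\otimes m}$. Then $S(A)=S(bc)$ and $S(AB)=S(Ec)$. The remaining claims follow from $\av\NN=m\sum_jn_j(u_j)$ and Lemma~\ref{lem:gauss}(ii).
\end{proof}

The original paradox is contained in the statement $W(0)>0$. In the optimal state, the radiation $B$ taken by itself is exactly in Hawking's thermal state. Neither non-Gaussian states nor correlations among different pairs can produce a smaller firewall.

We shall need the behavior of $n$ and $f$ for small $N$ at fixed $\Gamma$. Put $u=(N\bar x,N\bar y,\sqrt N\bar z)$, with the barred variables bounded. By \eqref{eq:prod}, $\nu_1=N(\bar x-\bar z^2)+O(N^2)$ and $\nu_2=N(\bar y-\bar z^2)+O(N^2)$, and likewise for $u'$. Also $g(Nw)=N\theta w+O(N)$, uniformly for bounded $w\ge0$. Hence
\begin{equation}\label{eq:dilute}
\frac nN=\bar x+\bar y+2-4\bar z+O(N),\qquad
\frac f{N\theta}=\Gamma(\bar x-2\bar z^2)+O(1/\theta).
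\end{equation}

\section{The Two-Thirds Law}

The next theorem makes no assumption about the emitted spectrum.

\begin{thm}\label{thm:twothirds}
If a state as in Theorem~\ref{thm:exact} has $n_j(u_j)\le\frac23N_j$ for every $j$, then $S(AB)>S(A)$. For each $\Gamma\in(0,1]$, this statement becomes false if $\frac23$ is replaced by a larger constant.
\end{thm}

\begin{proof}
By \eqref{eq:exact}, it suffices to show for one pair that $f(u)\ge0$ implies $n(u)>2N/3$. All entropies below refer to $\gamma(u)$.

First we remove the barrier. We use the conditional entropy power inequality of Giacomo De Palma and Dario Trevisan \cite{DePalma}. For finite energy modes $b,v$ that are conditionally independent given a system $c$ of finite entropy, it states that
\[
e^{S(E|c)}\ge\eta\,e^{S(b|c)}+\Gamma e^{S(v|c)} .
\]
Here $S(v|c)=0$, so concavity of the logarithm gives $S(E|c)\ge\eta S(b|c)$. (For Gaussian states this linear form goes back to Robert K\"onig \cite{Koenig}.) Therefore
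\[
0\le f(u)=S(b|c)-S(E|c)\le\Gamma S(b|c),
\]
and so $g(y)\le g(\nu_1)+g(\nu_2)$.

If $\nu_1=\nu_2=0$, then $y=0$, hence $t=0$ and $n=2N$. Otherwise Lemma~\ref{lem:scalar} of Appendix~\ref{app:scalar} gives
\[
y<\nu_1+2\nu_2+\tfrac34(\nu_1+\nu_2)^2 .
\]
Since $K\cosh2t=K+2(y-\nu_2)$ and $\nu_1+\nu_2=K-1$, this says that $2K\cosh2t<3K^2-1$. Put $V_0=K\cosh2t-\frac13>0$ and $V_1=K\sinh2t$. Then
\[
V_0^2-V_1^2=K^2-\tfrac23K\cosh2t+\tfrac19>\tfrac49 .
\]
The time component of a future timelike vector is at least its length in every frame. So, by \eqref{eq:xyn},
\[
n+1-\tfrac13\cosh2r=V_0\cosh2r-V_1\sinh2r>\tfrac23 .
\]
As $\cosh2r=2N+1$, this is $n>2N/3$.

For optimality, take $(\bar x,\bar y,\bar z)=(\frac89+\delta,\frac49,\frac23)$ in \eqref{eq:dilute}, with $\delta>0$. These moments lie in $\DD$. As $N\to0$ we get $n/N\to\frac23+\delta$, and $f>0$ for small $N$. The state that saturates \eqref{eq:exact} then has $S(AB)<S(A)$.
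\end{proof}

The threshold does not contain $\Gamma$. Measured against the Hawking flux $\Gamma N$, it is $2/(3\Gamma)$ infalling quanta per escaping quantum.

As an example, the whole function $W$ has a closed form for a single type of high frequency. For fixed $\Gamma$ and $-1<\kappa\le1$,
\begin{equation}\label{eq:curve}
\lim_{N\to0}\frac{W(\kappa\sigma_P)}N=(1-\zeta)(3-\zeta),\qquad\zeta=\sqrt{\frac{1-\kappa}2}.
\end{equation}
Indeed, \eqref{eq:Wupper} and $z^2\le y(N+1)$ give $\bar y\le16$ at the minimum, so \eqref{eq:dilute} applies with $\bar x=1$. In the limit the constraints read $\bar y\ge\bar z^2$ and $|\bar z|\le\zeta$, whence $3+\bar y-4\bar z\ge3+\zeta^2-4\zeta$. This value is approached by taking $\bar y=\bar z^2$ with $\bar z$ just below $\zeta$, or with $\bar z=0$ if $\kappa=1$.

In this limit, a black hole with Hawking's spectrum needs $(\frac72-2\sqrt2)N\approx0.672N$ quanta per pair to hold the entropy of the radiation constant, and $3N$ to follow the Page curve.

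\section{Nearly Opaque Barriers}

When the $\Gamma_j$ are small, little entropy has to be returned in each interval, and one might expect a faint firewall to suffice. However, $\sigma_P$ and $\sigma_{\max}$ agree to first order in the $\Gamma_j$. The Page curve then asks for almost all the purification that the barrier permits.

\begin{thm}\label{thm:opaque}
Let a state as in Theorem~\ref{thm:exact} have Hawking's spectrum and $S(A)-S(AB)\ge m\sigma_P$. Define the normalized cross-horizon correlators
\[
\delta_j=\frac{|z_j|}{\sqrt{N_j(N_j+1)(2N_j+1)(2y_j+1)}} .
\]
Then $\sum_j\Gamma_jN_j\delta_j^2\le\sum_j\Gamma_j^2N_j$, and for each type
\begin{equation}\label{eq:opaque}
n\ge3N+2N^2-4\delta N(N+1)\sqrt{2N+1}-8\delta^2N^2(N+1)^2 .
\end{equation}
In particular, if all the $\Gamma_j$ are multiplied by a common factor $\epsilon\to0$, then
\[
W(\sigma_P)=\sum_j(3N_j+2N_j^2)-O(\sqrt\epsilon).
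\]
\end{thm}

\begin{proof}
By \eqref{eq:fI} and Lemma~\ref{lem:mutual} of Appendix~\ref{app:mutual}, each type obeys $f\le g(N)-g(\eta N)-\Gamma N\delta^2$. Moreover
\begin{align*}
g(N)-g(\eta N)-\theta\Gamma N&=\int_{\eta N}^N\big[g'(w)-g'(N)\big]dw\\
&\le\int_{\eta N}^N\ln\frac Nw\,dw=N(\Gamma+\eta\ln\eta)\le\Gamma^2N .
\end{align*}
Summing over types and using $\sum_jf_j\ge\sigma_P$ proves the first claim.

Let $w_0=\sqrt{2N+1}$ and $w=w_0\sqrt{2y+1}$. Then \eqref{eq:n} gives
\[
n\ge3N+2N^2+\tfrac12(w^2-w_0^2)-4\delta N(N+1)w .
\]
We use $w^2-w_0^2\ge(w-w_0)^2$ and minimize over $w$ to obtain \eqref{eq:opaque}. Under the rescaling every $\delta_j$ is $O(\sqrt\epsilon)$, and \eqref{eq:Wupper} is the matching upper bound.
\end{proof}

\section{What the Infalling Observer Counts}

A large mean could come from a rare but violent firewall, with a smooth horizon on all other occasions. We now exclude this. We also replace the hypothesis on von Neumann entropies by a count of black hole states.

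Let $H$ denote the degrees of freedom of the black hole other than the pairs. An \emph{emission step} with parameters $(m,\sigma,\ve,\ell)$ is a unit vector $\psi$ of $AbcH$ that has the following properties, for some numbers $D_1$ and $D_2\le D_1e^{-m\sigma}$.

\begin{enumerate}
\item[S1] The reduced state of $A$ has no eigenvalue above $1/D_1$.
\item[S2] There is a projector $Q$ on $EcH$, of rank at most $D_2$, such that $\|(1-Q)U\psi\|^2\le\ve$.
\item[S3] The sum $X_j$ of $b^\dagger b$ over the packets of type $j$ obeys $\|(X_j-mN_j)\psi\|\le\ell\sqrt m$.
\end{enumerate}

S1 holds if a black hole with $D_1$ states is maximally entangled with $A$ and then evolves by any isometry into $bcH$. S2 says that what is left after the emission fits into $D_2$ states, except with probability $\ve$. The Bekenstein--Hawking count corresponds to $\sigma=\sigma_P$. S3 holds whenever the number of escaping quanta of each type has Hawking's value up to a root mean square error $O(\sqrt m)$, because this number is binomial given $X_j$.

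\begin{thm}\label{thm:count}
Fix the mode types, $\sigma<\sigma_{\max}$ and $0<\ve<1$.
\begin{enumerate}
\item[(a)] For every $\ell$ there is a constant $C$, independent of $m$, $D_1$ and $H$, such that every emission step satisfies
\[
\Prob\big(\NN\le mW(\sigma)-k\sqrt m\big)\le\ve+C/k\qquad\text{for all }k>0 .
\]
\item[(b)] There are $\ell$ and $C$ such that, for all integers $m\ge C$ and $D_1\ge e^{Cm}$, some isometry applied to a maximally entangled black hole with $D_1$ states gives an emission step with
\[
\Prob\big(\NN>mW(\sigma)+C\sqrt m\big)\le\ve .
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
Write $W=W(\sigma)$. We may assume $k\ge1$ and $k\sqrt m\le mW$. The constant $C$ may change from line to line. The idea is to express $\NN$ as a difference of two modular Hamiltonians, one before the barrier and one after it, and to show that this difference controls the change in the number of states.

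\emph{Step 1: an operator identity.} The convex problem \eqref{eq:W} is strictly feasible, so it has a Lagrange multiplier $\lambda\ge0$. Each optimal $u_j$ minimizes $n_j-\lambda f_j$ at fixed $x=N_j$, and
\[
W=\sum_j\big[n_j(u_j)-\lambda f_j(u_j)\big]+\lambda\sigma .
\]
Since $W>0$, we have $\lambda>0$. By Lemma~\ref{lem:interior} of Appendix~\ref{app:count}, the $u_j$ are interior points. Put
\[
\gamma=\bigotimes_j\gamma(u_j)^{\otimes m},\qquad L_1=-\ln\gamma,\qquad L_2=-\ln\Phi\gamma .
\]
If $\Gamma_j=1$, the corresponding modes $E$ are always in the vacuum, and we omit them.

By Lemma~\ref{lem:gauss}(iii), each pair contributes to $L_1-U^\dagger L_2U$ the operator whose mean is the tangent plane of $f_j$ at $u_j$. At that point the $y$ and $z$ derivatives of $f_j$ equal those of $n_j/\lambda$. Hence, for some real numbers $\mu_j$,
\begin{equation}\label{eq:identity}
\begin{gathered}
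L_1-U^\dagger L_2U=G+Z,\\
G=m\sigma+\frac{\NN-mW}\lambda,\qquad Z=\sum_j\mu_j(X_j-mN_j).
\end{gathered}
\end{equation}

\emph{Step 2: smoothing.} Put $\Delta=k\sqrt m/\lambda$. The event in question is $G\le m\sigma-\Delta$. Choose a smooth function $0\le\chi\le1$ that equals $1$ from the bottom of the spectrum of $G$ up to $m\sigma-\Delta$. On each side let it fall to $0$ over a length $\Delta/2$, along a rescaled copy of a fixed profile. Writing $\chi(w)=\int\hat\chi(\tau)e^{i\tau w}d\tau$, we have
\begin{equation}\label{eq:fourier}
\int|\tau\hat\chi(\tau)|\,d\tau\le C/\Delta ,
\end{equation}
because $\chi'$ consists of two rescaled bumps.

The probability to be bounded is at most $p=\av{\psi,\chi(G)\psi}$. By S2,
\[
p\le\|QU\chi(G)\psi\|+\sqrt{\ve p},
\]
and therefore $p\le\ve+2\|QU\chi(G)\psi\|$.

Lemma~\ref{lem:flow} of Appendix~\ref{app:count}, which rests on \eqref{eq:identity} and S3, provides a vector $\phi=\Theta(\NN)\psi$, with $0\le\Theta\le1$ and $\Theta=1$ on $[0,mW]$, such that
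\begin{equation}\label{eq:flow}
\big\|e^{-i\tau L_2}Ue^{i\tau L_1}\phi-Ue^{i\tau G}\phi\big\|\le C|\tau|\sqrt m\qquad\text{for all real }\tau .
\end{equation}
Note that $\chi(G)\phi=\chi(G)\psi$. Define
\[
\xi=\int\hat\chi(\tau)\,e^{-i\tau L_2}Ue^{i\tau L_1}\phi\;d\tau .
\]
By \eqref{eq:fourier} and \eqref{eq:flow}, $\|\xi-U\chi(G)\psi\|\le C/k$. It remains to bound $\|Q\xi\|$.

\emph{Step 3: counting states.} Between the eigenspaces $L_1=l_1$ and $L_2=l_2$, the operator that defines $\xi$ acts as $\chi(l_1-l_2)U$. Put $\chi_1(w)=e^{w/2}\chi(w)$, and let $P$ be a spectral projector of $L_2$ for a bounded interval. Then
\[
P\xi=\int\hat\chi_1(\tau)\,\xi_\tau\,d\tau,\qquad
\xi_\tau=Pe^{(1/2-i\tau)L_2}\,U\,e^{-L_1/2}e^{i\tau L_1}\phi .
\]

We follow the reduced state through the factors of $\xi_\tau$. Since $\psi$ is pure, S1 shows that its reduced state on $bcH$ is at most $1/D_1$. The same holds for $e^{i\tau L_1}\phi$, which is obtained from $\psi$ by a contraction on $bc$. After the factor $e^{-L_1/2}$, the bound becomes $\gamma\otimes1_H/D_1$. After applying $U$ and discarding $B$, it becomes $e^{-L_2}\otimes1_H/D_1$. The last factor turns this into $P\otimes1_H/D_1$. Thus the reduced state of $\xi_\tau$ on $EcH$ is at most $1/D_1$, and
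\[
\|Q\xi_\tau\|^2\le D_2/D_1\le e^{-m\sigma}.
\]

The function $\chi$ vanishes above $m\sigma-\Delta/2$, and $|\chi'|\le C$. Hence
\[
\int|\hat\chi_1|\,d\tau\le C\big(\|\chi_1\|_2+\|\chi_1'\|_2\big)\le Ce^{m\sigma/2-\Delta/4}.
\]
Letting $P$ increase to the identity gives $\|Q\xi\|\le Ce^{-\Delta/4}\le C/k$.
\end{proof}

\begin{proof}[Proof of (b)]
We use Benjamin Schumacher's typical subspaces \cite{Schumacher}. Put $k=\sqrt{54J/\ve}$. For large $m$, let $u_j$ solve \eqref{eq:W} with $\sigma+k/\sqrt m$ in place of $\sigma$. By \eqref{eq:Wupper}, these points stay in a compact set. Let $\gamma$ be the corresponding product state, with eigenvalues $p_i$ and eigenvectors $\ket i$. The entropies $S_1=S(\gamma)$ and $S_2=S(\Phi\gamma)$ obey $S_1-S_2\ge m\sigma+k\sqrt m$.

For one thermal mode, the logarithm of the state has variance $\nu(\nu+1)g'(\nu)^2\le1$. By Chebyshev's inequality, the set
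\[
T=\{i:|\ln p_i+S_1|\le k\sqrt m/3\}
\]
has probability $p(T)\ge1-18J/k^2=1-\ve/3$. In the same way, $\Phi\gamma$ has weight at least $1-\ve/3$ on a projector $Q_0$ of rank at most $e^{S_2+k\sqrt m/3}$.

For $C$ large enough, $D_1p_i\ge2$ for all $i\in T$. Choose integers $M_i$, for $i\in T$, with sum $D_1$ and $|M_i-D_1p_i/p(T)|\le1$. Then $M_i\le2D_1p_i$. Let the isometry send a basis of the black hole onto the $D_1$ vectors
\[
\ket i_{bc}\ket l_H,\qquad i\in T,\quad1\le l\le M_i .
\]
S1 holds, and the state of the pairs is $\sum_i(M_i/D_1)\ket i\langle i|\le2\gamma$. Every probability and every second moment is thus at most twice its value in $\gamma$. This gives S3, with $\ell^2=2\max_jN_j(N_j+1)$.

For S2, let $Q$ be the tensor product of $Q_0$ with the projector on $l\le\max_iM_i$. It fails with probability at most $2\ve/3$, and its rank is at most
\[
2D_1e^{S_2-S_1+2k\sqrt m/3}\le2D_1e^{-m\sigma-k\sqrt m/3}\le D_1e^{-m\sigma}.
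\]

Finally, the convex function $W$ is Lipschitz near $\sigma$. In $\gamma$, the operator $\NN$ therefore has mean $mW(\sigma+k/\sqrt m)\le mW(\sigma)+O(\sqrt m)$, and its variance is $O(m)$. Chebyshev's inequality completes the proof.
\end{proof}

\chapter{Other Approaches}\label{ch:approaches}

\section{The Original Argument}

AMPS \cite{AMPS} take the graybody factors to be zero or one in their main text, as does \cite{Dundar}, and they explain in an appendix that the qualitative conclusion survives in general. They estimate that, without mining, the firewall quanta are about as numerous as the Hawking quanta. Theorem~\ref{thm:exact} replaces this estimate by the exact minimum. Theorem~\ref{thm:opaque} shows that the ratio of the two numbers diverges as the barrier becomes opaque.

Marolf and Polchinski \cite{MarolfPolchinski} obtain an infalling occupation of order one in typical states of an equilibrium ensemble. That is a statement about typical states, whereas we minimize over all states.

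\section{Small Corrections Theorems}

For qubit pairs, Mathur \cite{Mathur} proved that the entropy of the radiation rises by at least $\ln2-2\epsilon$ per step under corrections of small size $\epsilon$. Mishkat Al Alvi and collaborators \cite{Alvi} allowed large corrections within a two-dimensional space of pair states, and found a necessary condition for the entropy to fall. The first inequality in our proof of Theorem~\ref{thm:exact} is the one used in these works, with the reflected mode added to the interior.

For Bell pairs the optimal result now follows from the sharp continuity bound of Mario Berta and collaborators \cite{Berta}. A qubit pair at trace distance $\delta\le3/4$ from a Bell state can stop the growth of the entropy only if $h_2(\delta)+\delta\ln3\ge\ln2$, where $h_2$ is the binary entropy. That bound requires a finite dimension and does not count quanta. Theorem~\ref{thm:twothirds} gives the optimal constant for the oscillators that actually occur, with an arbitrary barrier.

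\section{Bosonic Channels and Particle Costs}

The reduction to single pairs in Theorem~\ref{thm:exact} is the additivity argument of Igor Devetak, Marius Junge, Christopher King and Mary Beth Ruskai \cite{DJKR}. The quantity $S(A)-S(AB)$ is known in communication theory as reverse coherent information, and $\sigma_{\max}$ is its known maximum for a lossy channel at fixed input occupation \cite{Garcia}. Our problem adds a constraint on the joint state of $b$ and $c$.

Robert Wald \cite{Wald} found a particle cost in a different scenario, where the radiation is purified by vacuum fluctuations after the evaporation. His particles are emitted at late times, whereas ours are met at the horizon.

\section{Interiors Built from the Radiation}

ER = EPR \cite{ErEpr} and entanglement wedge reconstruction \cite{Penington} deny that $c$ is independent of $A$, and our theorems do not contradict them. Theorem~\ref{thm:count} does say how much of $A$ such a construction must use.

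Suppose that S1--S3 hold with a black hole system $H_0$ in place of $cH$. Allow any unitary on $A$, however complex. Then hand $q$ qubits of $A$ to the black hole, and produce $cH$ from these qubits and $H_0$ by an isometry. This divides $D_1$ by at most $2^q$ and multiplies $D_2$ by at most $2^q$. Part (a) thus applies with $\sigma-(2q\ln2)/m$ in place of $\sigma$. If $q/m$ is held at a value below
\[
\frac{\sigma+\sigma_H}{2\ln2},
\]
the observer still meets a number of quanta proportional to $m$, with probability at least $1-\ve-o(1)$.

\chapter{Conclusion}\label{ch:conclusion}

The firewall paradox asserts that the number of quanta at the horizon of an old black hole is not zero. We have found its least possible value $W$, both as a mean and as the outcome of a single count. The growth of the radiation entropy cannot be stopped with $2N/3$ quanta per pair, and following the Page curve through a nearly opaque barrier takes $3N+2N^2$.

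The results concern free bosonic modes. We have not treated fermions or interactions. The isometry of Theorem~\ref{thm:count}(b) is not derived from a Hamiltonian, so it shows only that S1--S3 cannot imply a larger firewall. Additional dynamical assumptions may do so.

\appendix

\chapter{An Inequality for the Thermal Entropy}\label{app:scalar}

\begin{lem}\label{lem:scalar}
Let $\alpha,\beta\ge0$, not both zero, and let $Y=\alpha+2\beta+\frac34(\alpha+\beta)^2$. Then $g(\alpha)+g(\beta)<g(Y)$.
\end{lem}

\begin{proof}
Put $h=g(Y)-g(\alpha)-g(\beta)$, $K=\alpha+\beta+1$ and $d=\alpha-\beta$, so that $4Y=3K^2-3-2d$.

\emph{A lower bound.} Expanding $g(\nu)=1+\int_0^1\ln(\nu+w)\,dw$ about $w=\frac12$ gives
\[
g(\nu)=1+\ln(\nu+\tfrac12)-\Lambda(2\nu+1),\qquad\Lambda(w)=\sum_{i\ge1}\frac{w^{-2i}}{2i(2i+1)} .
\]
Clearly $1/(6w^2)\le\Lambda(w)\le1/(6(w^2-1))$. By convexity of $w^{-2}$, we have $\Lambda(K+d)+\Lambda(K-d)\ge1/(3K^2)$. Hence
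\begin{equation}\label{eq:hlower}
h\ge\ln\Big(3-\frac{1+2d-3d^2}{K^2-d^2}\Big)-1+\frac1{3K^2}-\frac1{24Y(Y+1)} .
\end{equation}
Here $1+2d-3d^2\le\frac43$ and $K^2-d^2\ge2K-1$. So $\liminf h\ge\ln3-1>0$ as $K\to\infty$. On the two axes $h>0$, except at the origin, where $h=0$. If the lemma were false, $h$ would therefore have a minimum with $\alpha,\beta>0$ and $h\le0$.

\emph{Location of the minimum.} At that point
\begin{equation}\label{eq:crit}
g'(\alpha)=k\,g'(Y),\qquad g'(\beta)=(k+1)\,g'(Y),\qquad k=\tfrac12(3K-1)>1 .
\end{equation}
In particular $d>0$. Subtracting and exponentiating gives $1+1/\beta=(1+1/\alpha)(1+1/Y)$, that is,
\begin{equation}\label{eq:Y}
Y=\frac{\beta(1+\alpha)}d,\qquad Y+1=\frac{\alpha(1+\beta)}d .
\end{equation}
Since $4\beta(1+\alpha)=K^2-(1+d)^2$, the first of these equations reads
\begin{equation}\label{eq:curve2}
(K^2-1)(1-3d)=d(2-d).
\end{equation}
From $K>1+d$ we get $K^2-1>|d(2-d)|$, so $|1-3d|<1$. The right side of \eqref{eq:curve2} is then positive, which forces $0<d<\frac13$.

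Let $\varphi=g'(Y)/2$. By \eqref{eq:crit} and \eqref{eq:Y},
\[
\frac{\beta(\beta+1)}{d^2}=\frac{Y(Y+1)}{\alpha(\alpha+1)}=\frac{\sinh^2k\varphi}{\sinh^2\varphi}>k^2 .
\]
This says $(K-d)^2-1>d^2(3K-1)^2$, or
\[
(K^2-1)(1-9d^2)-9d^2>2Kd(1-3d).
\]
Inserting \eqref{eq:curve2} and dividing by $d$ gives $2-4d-3d^2>2K(1-3d)$. We square this and use $K^2(1-3d)=1-d-d^2$. The result is $9d^2+12d>4$, so $d>0.27$. If $K^2\le3$, then \eqref{eq:curve2} would give $8d\le2+d^2<\frac{19}9$, so $d<0.27$. We conclude that $K^2>3$.

\emph{Value at the minimum.} With $K^2>3$ and $0<d<\frac13$, we have $Y>\frac43$. The logarithm in \eqref{eq:hlower} is at least
\[
\ln3+\ln\Big(1-\frac4{9K^2-1}\Big)\ge\ln3-\frac4{9K^2-5}.
\]
Hence
\[
h\ge\ln3-1-\frac{3K^2+5}{3K^2(9K^2-5)}-\frac3{224}\ge\ln3-1-\frac7{99}-\frac3{224}>0.01 ,
\]
where we used that the fraction containing $K$ decreases with $K$. This contradicts $h\le0$.
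\end{proof}

\chapter{Mutual Information Lost at the Barrier}\label{app:mutual}

\begin{lem}\label{lem:mutual}
For every $u\in\DD$,
\[
I(u)-I(u')\ge\frac{\Gamma z^2}{(x+1)(2x+1)(2y+1)} .
\]
\end{lem}

\begin{proof}
By continuity, we may assume that $u$ is interior, $z\ne0$ and $\eta>0$. Let $\partial=x\partial_x+\frac12z\partial_z$. By Lemma~\ref{lem:gauss}(iii), $\partial s$ is found by applying $\partial$ to the mean of \eqref{eq:log}, holding $t$ and the coefficients fixed. Now
\begin{align*}
\av{d_1^\dagger d_1}&=x\cosh^2t+(y+1)\sinh^2t-z\sinh2t,\\
\av{d_2^\dagger d_2}&=y\cosh^2t+(x+1)\sinh^2t-z\sinh2t .
\end{align*}
Using \eqref{eq:xyn}, we obtain $\partial s=p_1g'(\nu_1)-p_2g'(\nu_2)$, where we define
\begin{align*}
p_1&=\nu_1\cosh^2t,&p_2&=(\nu_2+1)\sinh^2t,\\
q_1&=(\nu_1+1)\cosh^2t,&q_2&=\nu_2\sinh^2t .
\end{align*}
Since $p_1+p_2=x$ and $q_1+q_2=x+1$, it follows that
\[
\partial I=xg'(x)-\partial s=x\,D\Big(\frac px\,\Big\|\,\frac q{x+1}\Big),
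\]
which is a relative entropy of two-point distributions.

For probability vectors $P,P'$, put $F=\sum_i\sqrt{P_iP_i'}$. Jensen's inequality gives $D(P\|P')\ge-\ln F^2\ge1-F^2$. Hence
\[
\partial I\ge\frac{(\sqrt{p_2q_1}-\sqrt{p_1q_2})^2}{x+1}
=\frac{z^2}{(x+1)\big(\sqrt{(\nu_1+1)(\nu_2+1)}+\sqrt{\nu_1\nu_2}\big)^2},
\]
where we used $z=K\sinh t\cosh t$ and $K=(\nu_1+1)(\nu_2+1)-\nu_1\nu_2$. By the Cauchy--Schwarz inequality, the square in the last denominator is at most $(2\nu_1+1)(2\nu_2+1)\le(2x+1)(2y+1)$.

We apply this along the path $(wx,y,\sqrt w\,z)$, $\eta\le w\le1$, on which $w\,dI/dw=\partial I$. It gives $dI/dw\ge z^2/[(x+1)(2x+1)(2y+1)]$. Integration over $w$ proves the lemma.
\end{proof}

\chapter{Two Lemmas for the Counting Theorem}\label{app:count}

\section{The Optimum Is Interior}

\begin{lem}\label{lem:interior}
For $\lambda>0$, every minimizer of $n-\lambda f$ on $\DD\cap\{x=N\}$ has $\nu_1,\nu_2>0$.
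\end{lem}

\begin{proof}
A boundary point has either $y=z=0$, or else $y>0$ and $z\ne0$.

In the first case, move to $y=\delta$, $z=\sqrt\delta$, with $\delta>0$ small. Then $n$ decreases by an amount of order $\sqrt\delta$. The occupations $\nu_i$ of $u$ and $\nu_i'$ of $u'$ are smooth functions of $(y,z^2)$, so $f$ changes only by $O(\delta\ln(1/\delta))$. The point is not a minimizer.

In the second case, decrease $z^2$ by $\delta$. By \eqref{eq:nu}, each $\nu_i$ increases by $\delta/K+O(\delta^2)$, and each $\nu_i'$ by $\eta\delta/K'+O(\delta^2)$. So $n$ changes by $O(\delta)$, while $f$ changes by
\[
\Big(\frac{\#\{i:\nu_i=0\}}K-\eta\,\frac{\#\{i:\nu_i'=0\}}{K'}\Big)\,\delta\ln\frac1\delta+O(\delta).
\]
It suffices to show that the bracket is positive. This is clear for $\eta=0$, so let $\eta>0$. By \eqref{eq:prod},
\[
\nu_1'(\nu_2'+1)=\eta\nu_1(\nu_2+1),\qquad\nu_2'(\nu_1'+1)=\eta\nu_2(\nu_1+1)+\Gamma y .
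\]
Thus $\nu_2'>0$, and $\nu_1'=0$ only if $\nu_1=0$. When that happens, $K'=1+y-\eta x\ge1+y-x=K$. Since $\eta<1$, the bracket is positive in every case.
\end{proof}

\section{Comparison of the Two Flows}

We use the notation of the proof of Theorem~\ref{thm:count}(a).

\begin{lem}\label{lem:flow}
Let $\Theta$ equal $1$ up to $mW$, vanish beyond $m(W+1)$, and be linear in between. If $\psi$ satisfies S3, then $\phi=\Theta(\NN)\psi$ satisfies \eqref{eq:flow}.
\end{lem}

\begin{proof}
The real span of $1$, $b^\dagger b$, $c^\dagger c$, $bc+b^\dagger c^\dagger$ and $i(bc-b^\dagger c^\dagger)$ is closed under $i[\cdot,\cdot]$. It is unchanged if $b,c$ are replaced by $a_1,a_2$. Call an operator \emph{collective} if it is a sum, over the $mJ$ pairs, of elements of this span with coefficients bounded independently of $m$. The operators $L_1$, $G$, $Z$ and $\NN+m$ are collective.

A collective operator $O$ is a sum $O_0+O_++O_-$ of parts that change $\NN$ by $0$ and $\pm2$. By the Cauchy--Schwarz inequality, each part has norm at most $C(l+m)$ on the eigenspace $\NN=l$. Hence
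\begin{equation}\label{eq:coll}
\|O\varphi\|\le C\|(\NN+m)\varphi\|,
\end{equation}
and the same holds for each part. If $L$ is also collective and $|w|\le1$, then $e^{-iwL}Oe^{iwL}-O$ is $w$ times a collective operator, since the conjugation acts on each pair within a fixed finite-dimensional space. So $e^{iwL}$ preserves the domain of $\NN$, and
\begin{equation}\label{eq:comm}
\|[O,e^{iwL}]\varphi\|\le C|w|\,\|(\NN+m)\varphi\| .
\end{equation}

We need two more bounds. First, $[Z_\pm,\Theta(\NN)]=Z_\pm\big(\Theta(\NN)-\Theta(\NN\pm2)\big)$. The last factor has size at most $2/m$ and vanishes for $\NN>m(W+1)+2$. So $\|[Z,\Theta(\NN)]\|\le C$, and S3 gives
\begin{equation}\label{eq:Z}
\|Z\phi\|\le C\sqrt m .
\end{equation}

Second, put $R=L_2U-UU^\dagger L_2U$. One pair contributes to $L_2$ a constant plus a term $\alpha E^\dagger E+\alpha'c^\dagger c+\beta(Ec+E^\dagger c^\dagger)$. Substitute $E=\sqrt\eta\,b-\sqrt\Gamma\,v$, and identify $U\varphi$ with $\varphi\otimes\ket0_v$. The contribution of this pair to $R\varphi$ is then
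\[
-\sqrt\Gamma\,(\alpha\sqrt\eta\,b+\beta c^\dagger)\varphi\otimes v^\dagger\ket0_v .
\]
Different pairs excite different modes $v$, so these vectors are orthogonal. Hence
\begin{equation}\label{eq:R}
\|R\varphi\|^2\le C\av{\varphi,(\NN+m)\varphi}.
\end{equation}

Now let $|\tau|\le1/\sqrt m$. For $w$ between $0$ and $\tau$, put
\[
\phi_w=e^{i(\tau-w)G}\phi,\qquad F(w)=e^{-iwL_2}Ue^{iwL_1}\phi_w .
\]
The left side of \eqref{eq:flow} is $\|F(\tau)-F(0)\|$. By \eqref{eq:identity}, $UL_1-L_2U=U(G+Z)-R$, so
\[
F'(w)=ie^{-iwL_2}\Big(U[G+Z,e^{iwL_1}]+Ue^{iwL_1}Z-Re^{iwL_1}\Big)\phi_w .
\]
Since $G$ is a function of $\NN$, we have $\|(\NN+m)\phi_w\|\le Cm$. The three terms are bounded as follows.
\begin{itemize}
\item The first has norm at most $C|\tau|m$, by \eqref{eq:comm}.
\item The second has norm at most $C\sqrt m+C|\tau|m$, by \eqref{eq:Z} and \eqref{eq:comm}.
\item The third has norm at most $C\sqrt m$, by \eqref{eq:R} and by \eqref{eq:comm} with $O=\NN+m$.
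\end{itemize}
Thus $\|F'(w)\|\le C\sqrt m$, which proves \eqref{eq:flow} for $|\tau|\le1/\sqrt m$. For larger $|\tau|$ it holds because its left side is at most $2$.
\end{proof}

\end{document}
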